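\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\Lat}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\tor}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spec}{sp}

\numberwithin{equation}{subsection}
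\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title[Euler Characteristics of Hecke Modules]{Euler Characteristics of Hecke
Modules in Natural Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\pi$ be an admissible mod $p$ representation of a $p$-adic reductive group,
and let $K$ be a compact open subgroup without $p$-torsion. The alternating sum
of the Hecke modules $\HH^i(K,\pi)$ is the natural substitute for the character
of $\pi$. We prove that it vanishes, at every such level and for every weight,
whenever the Gelfand--Kirillov dimension of $\pi$ is smaller than the dimension
of a Borel subgroup. This bound is optimal. The result is new already for
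compact groups, where it sharpens a theorem of Ardakov--Wadsley. For arbitrary
$\pi$ we show that these Euler characteristics are determined by the derived
Jacquet modules of $\pi$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The setting}
Let $F/\Q_p$ be a finite extension, $\mathbf G$ a connected reductive group over
$F$, and $G$ an open subgroup of $\mathbf G(F)$. The two main cases are
$G=\mathbf G(F)$ and $G$ compact. An irreducible admissible complex
representation $\pi$ of $G$ is determined by its character, that is, by the
traces of Hecke operators on the spaces $\pi^K$, for $K\subseteq G$ compact and
open. We ask what becomes of these traces over an algebraically closed field $k$
of characteristic $p$.

Over $k$ the functor $\pi\mapsto\pi^K$ is only left exact, so an additive
invariant has to involve the higher cohomology. Let $K$ be a compact open
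subgroup without elements of order $p$, and let $W$ be a finite-dimensional
smooth $K$-representation. The Hecke algebra $\Hecke(K,W)$ of the compact
induction $\ind_K^GW^*$ acts on
\[
\HH^i(K,W\otimes\pi)=\Ext^i_G\bigl(\ind_K^GW^*,\pi\bigr).
\]
For admissible $\pi$ these spaces are finite-dimensional and almost all zero, and
we can form
\[
\chi(K,W,\pi)\coloneqq\sum_i(-1)^i\bigl[\HH^i(K,W\otimes\pi)\bigr]
\]
in the Grothendieck group of finite-dimensional $\Hecke(K,W)$-modules. If $K$ is
torsion-free, a theorem of Schneider \cite{Schneider} says that the derived
$K$-invariants, viewed as a module over a differential graded Hecke algebra,
determine $\pi$; see \cite{Harris} for the expected role of this theorem in the
mod $p$ Langlands program. The problem is to find out how much of $\pi$ survives
in the classes $\chi(K,W,\pi)$, and in particular whether they can serve as
characters.

Two kinds of results were available. First, when $K$ is a pro-$p$ Iwahori
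subgroup, the Hecke modules $\HH^i(K,\pi)$ have been calculated in a number of
examples, chiefly for $\GL_2(\Q_p)$, by Pa\v sk\=unas \cite{Paskunas} and
Kozio\l{} \cite{Koziol}. Such calculations need an explicit hold on $\pi$, which
is lacking for supersingular representations of most groups. Second, for $G=K$
the question is one about Euler characteristics of compact $p$-adic Lie groups,
a subject developed by Serre \cite{Serre98} and Totaro \cite{Totaro}. The
closest predecessor of our work is a theorem of Ardakov--Wadsley \cite{AW}: the
Euler characteristic of a finitely generated mod $p$ Iwasawa module is trivial
if its dimension is smaller than the dimension of the centralizer of every
$p$-regular element of $K$. For $K=\GL_n(\Z_p)$ this covers the modules of
dimension less than $n$.

\subsection{Main results}
Let $d$ be the dimension of $G$ and $\ell$ the dimension of a maximal torus of
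$\mathbf G(F)$, both as Lie groups over $\Q_p$. We put
\[
\beta\coloneqq\frac{d+\ell}{2}.
\]
This is $[F:\Q_p]$ times the dimension of a Borel subgroup of $\mathbf G$ over
an algebraic closure of $F$. We write $\delta(\pi)$ for the Gelfand--Kirillov
dimension of $\pi$, see \S\ref{subsec:uniform}.

\begin{thmintro}[Theorem~\ref{thm:vanishing}]\label{thm:A}
Let $\pi$ be an admissible representation of $G$ with $\delta(\pi)<\beta$. Then
$\chi(K,W,\pi)=0$ for every compact open subgroup $K\subseteq G$ without
elements of order $p$ and every finite-dimensional smooth $K$-representation
$W$.
\end{thmintro}

There is no hypothesis on $p$, $F$, or $\mathbf G$. The flag variety has
dimension $\beta-\ell$, so for $\mathbf G\neq1$ the theorem applies to all
subquotients of principal series. It also applies to the restrictions to
$\SL_2(F)$ of the representations of $\GL_2(F)$ whose dimension is bounded by
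$[F:\Q_p]$ in \cite{BHHMS} and \cite{Sorgdrager}, including their supersingular
constituents. For all these representations the answer to the above problem is
that nothing survives. Put positively, every simple Hecke module occurs equally
often in even and in odd degrees. In particular, each simple subquotient of
$\pi^K$ reappears in $\HH^i(K,\pi)$ for some odd $i$.

For compact groups Theorem~\ref{thm:A} takes the following form. For
$K=\GL_n(\Z_p)$ with $p>n+1$ it raises the bound of \cite{AW} from $n$ to
$n(n+1)/2$.

\begin{thmintro}[Corollary~\ref{cor:compact}]\label{thm:B}
Let $K\subseteq\mathbf G(F)$ be a compact open subgroup without elements of
order $p$. Every finitely generated $k[[K]]$-module of dimension less than
$\beta$ has class zero in the Grothendieck group of all finitely generated
$k[[K]]$-modules.
\end{thmintro}

The bound $\beta$ cannot be raised in general. We show this for split groups
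with large enough residue field in Proposition~\ref{prop:optimal}; we do not
claim that it is optimal for each individual group.

The proof has two parts. The first one concerns admissible representations of
any dimension. An element $g\in G$ determines a parabolic subgroup $P=MU$, where
$U$ is the subgroup contracted by $g$. If $K$ has an Iwahori decomposition
compatible with $g$, in which case we call $K$ \emph{tidy} for $g$, then $g$
acts on the $(K\cap M)$-cohomology of the derived Jacquet module of $\pi$ along
$U$. Let $e_\pi(K,g)\in\Z[k^\times]$ be the alternating sum of its eigenvalues.

\begin{thmintro}[Theorem~\ref{thm:reduction}]\label{thm:C}
For admissible representations $\pi,\pi'$ of $G$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\chi(K,W,\pi)=\chi(K,W,\pi')$ for all $K$ and $W$ as above.
\item For each $g\in G$ there is a tidy subgroup $K$ with
$e_\pi(K,g)=e_{\pi'}(K,g)$.
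\end{enumerate}
\end{thmintro}

This is a counterpart of Casselman's theorem \cite{Casselman} expressing complex
characters through Jacquet modules. For a tidy double coset it rests on the
technique of inverting a contracting Hecke operator, which is due to Emerton
\cite{Emerton} and, in the derived setting, to Heyer \cite{Heyer}. We reduce
arbitrary Hecke operators to tidy ones by means of Willis's tidying procedure
\cite{Willis}. The reduction is in the spirit of He's Newton decomposition of
the cocenter \cite{He}. Traces in $k$ see multiplicities only modulo $p$, so we
work with characteristic polynomials, in a way reminiscent of Amitsur's formula
\cite{Amitsur}.

In the second part we assume $e_\pi(K,g)\neq0$ and construct many vectors in
$\pi$. We may take $g$ to lie in a maximal torus $T$. A rank computation for
complexes over $k[x]/(x^N)$ shows that each primitive linear form on a lattice
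in $\Lie(T)$ gives rise to vectors on which $T$ acts with large order. The
conjugates of these forms fill an open subset of the dual Lie algebra. An
interpolation argument, of the kind used for the $p$-adic Kakeya problem by
Arsovski \cite{Arsovski} following Dhar--Dvir \cite{DD}, shows that enough of
the resulting vectors are independent to force $\delta(\pi)\ge\beta$.

\subsection{Structure of the paper}
Section~\ref{sec:foundations} collects what we need about Hecke operators, tidy
subgroups, and uniform groups. Theorem~\ref{thm:C} is proved in
\S\ref{sec:reduction}, and Theorems~\ref{thm:A} and~\ref{thm:B} in
\S\ref{sec:vanishing}. The optimality of the bound is treated in
\S\ref{sec:example}.

\subsection{Notation and conventions}
The symbols $F,\mathbf G,G,k,d,\ell,\beta$ keep their meaning throughout.
Representations are smooth and have coefficients in $k$. Lie algebras are taken
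over $\Q_p$, and $\g\coloneqq\Lie(G)$. For a subgroup $L\subseteq\mathbf G(F)$
we abbreviate $K_L\coloneqq K\cap L$.

For an endomorphism $a$ of a finite-dimensional $k$-vector space $V$, we let
$\spec(a\mid V)\in\Z[k^\times]$ be the formal sum of the \emph{non-zero}
eigenvalues of $a$, counted with algebraic multiplicity. For a complex $C$ with
finite-dimensional total cohomology we put
$\spec(a\mid C)\coloneqq\sum_i(-1)^i\spec(a\mid\HH^i(C))$. This is additive in
short exact sequences and multiplicative for tensor products.

\section{Foundations}\label{sec:foundations}
\subsection{Hecke operators on cohomology}
Let $K\subseteq G$ be a compact open subgroup without elements of order $p$, and
let $W$ be a finite-dimensional representation of $K$. We realize $\Hecke(K,W)$
as the convolution algebra of compactly supported functions
$\varphi\colon G\to\End_k(W)$ such that $\varphi(xgy)=x\varphi(g)y$ for
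$x,y\in K$. For each representation $V$ of $G$ it acts on $(W\otimes V)^K$, the
function $\varphi$ acting as
\[
\sum_{g\in G/K}\varphi(g)\otimes g.
\]
If $W$ is trivial, $[KgK]$ denotes the characteristic function of $KgK$.

Let $\pi$ be an admissible representation of $G$ and $\pi\to I^\bullet$ an
injective resolution. Injective representations stay injective on restriction to
a compact subgroup. Indeed, this is formal for a compact open subgroup $K$; and
an injective $K$-representation is a summand of a space of locally constant
functions on $K$, which is coinduced for every closed subgroup. Hence
$(W\otimes I^\bullet)^K$ computes $\HH^*(K,W\otimes\pi)$ together with its Hecke
action. These groups are finite-dimensional because $k[[K]]$ is noetherian, and
they vanish in degrees $>d$ by \cite{Lazard} and \cite{Serre65}. Recall also
that a torsion-free compact $p$-adic Lie group is pro-$p$.

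We define a homomorphism, continuous for the $t$-adic topologies, by
\[
Z_\pi\colon 1+t\Hecke(K,W)[[t]]\longrightarrow 1+tk[[t]],\qquad
f\longmapsto\prod_i\det\bigl(f\mid\HH^i(K,W\otimes\pi)[[t]]\bigr)^{(-1)^i}.
\]
The series $Z_\pi(1-t\varphi)$ and the element
$\spec(\varphi\mid(W\otimes I^\bullet)^K)$ determine each other. The
Brauer--Nesbitt theorem gives:

\begin{lem}\label{lem:BN}
One has $\chi(K,W,\pi)=\chi(K,W,\pi')$ if and only if
$Z_\pi(1-t\varphi)=Z_{\pi'}(1-t\varphi)$ for all $\varphi\in\Hecke(K,W)$.
\end{lem}

\subsection{Tidy subgroups}\label{subsec:tidy}
Let $g\in G$. Let $P$ be the group of those $x\in\mathbf G(F)$ for which
$\{g^nxg^{-n}\}_{n\ge0}$ is relatively compact, and $U$ the group of those $x$
for which $g^nxg^{-n}\to1$. Define $\ol P$ and $\ol U$ in the same way with
$g^{-1}$ in place of $g$, and put $M\coloneqq P\cap\ol P$. As $G$ is open, it
contains $U$ and $\ol U$.

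We recall the structure of these groups, cf.~\cite{Casselman}. Let $g=g_sg_u$ be
the Jordan decomposition. Then $g_u^{p^n}\to1$, so $g_u$ generates a relatively
compact group. A positive power of $g_s$ has the form $\nu(p)c$, where $\nu$ is
an $F$-cocharacter of a maximal torus containing $g_s$, and $c$ lies in the
maximal compact subgroup of that torus. It follows that $P=MU$ and
$\ol P=M\ol U$ are the opposite parabolic subgroups defined by $\nu$. They are
unchanged if $g$ is replaced by a positive power of $g$ or of $g_s$. Moreover,
$g$ generates a relatively compact subgroup of $M$ modulo the center of $M$.

\begin{defn}
We call a compact open subgroup $K\subseteq G$ \emph{tidy} for $g$ if it is
torsion-free and
\[
K=K_{\ol U}K_MK_U,\qquad g^{-1}K_{\ol U}g\subseteq K_{\ol U},\qquad
gK_Mg^{-1}=K_M,\qquad gK_Ug^{-1}\subseteq K_U.
\]
\end{defn}

Multiplication $\ol U\times M\times U\to\mathbf G(F)$ is injective. For tidy $K$
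and $n\ge0$ we therefore have
\begin{equation}\label{eq:tidy}
K\cap g^{-n}Kg^n=(g^{-n}K_{\ol U}g^n)K_MK_U,\qquad
K_U/g^nK_Ug^{-n}\xrightarrow{\ \cong\ }K/(K\cap g^nKg^{-n}).
\end{equation}

\begin{lem}[cf.~\cite{Willis,BW}]\label{lem:tidy}
Let $K\subseteq G$ be compact, open, and torsion-free. There is $n\ge0$ such
that $\bigcap_{i=0}^ng^iKg^{-i}$ is tidy for $g$.
\end{lem}
\begin{proof}
By \cite[Lem.~1]{Willis} there is $n$ such that $L=\bigcap_{i=0}^ng^iKg^{-i}$
satisfies $L=L_+L_-$, where $L_\pm\coloneqq\bigcap_{i\ge0}g^{\pm i}Lg^{\mp i}$.
The group $L_0\coloneqq L_+\cap L_-$ lies in $M$ and is normalized by $g$.

Let $x\in L_-$. Then $x\in P$, say $x=mu$ with $m\in M$ and $u\in U$. For
$i\gg0$ we have $g^iug^{-i}\in L$, hence $g^img^{-i}\in L$. Choose
$n_j\to\infty$ such that $g^{n_j}\to1$ modulo the center of $M$. For every
$i\in\Z$ the element $g^img^{-i}$ is the limit of the $g^{i+n_j}mg^{-i-n_j}$ and
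so lies in $L$. Thus $m\in L_0$, which proves $L_-=L_0(L_-\cap U)$. By symmetry
$L_+=(L_+\cap\ol U)L_0$. We obtain $L=(L_+\cap\ol U)L_0(L_-\cap U)$. The three
factors are then necessarily $L_{\ol U}$, $L_M$, and $L_U$, and they have the
required stability properties.
\end{proof}

\subsection{Uniform subgroups}\label{subsec:uniform}
Our reference for this subsection is \cite[Ch.~4, 7, 9]{DDMS}. Fix a lattice in
$\g$ which is so small that the exponential series, in some faithful linear
representation, converges on it and maps it homeomorphically onto an open subset
of $G$. A $\Z_p$-lattice $\Lat\subseteq\g$ is called \emph{good} if it is
contained in this fixed lattice and $[\Lat,\Lat]\subseteq p^2\Lat$.

If $\Lat$ is good, then $K=\exp(\Lat)$ is a uniform pro-$p$ group. The subgroups
$K(b)\coloneqq\exp(p^b\Lat)$ are normal in $K$, and by the Campbell--Hausdorff
formula the exponential map induces group isomorphisms
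\begin{equation}\label{eq:BCH}
\Lat/p\Lat\cong K/K(1),\qquad p^b\Lat/p^{2b}\Lat\cong K(b)/K(2b).
\end{equation}
Let $e_1,\dotsc,e_d$ be any basis of $\Lat$, and put
$\gamma_i\coloneqq\exp(e_i)$. Each element of $K$ is uniquely of the form
$\gamma_1^{a_1}\dotsm\gamma_d^{a_d}$ with $a_i\in\Z_p$. Let $\m$ be the maximal
ideal of $k[[K]]$ and $X_i\coloneqq\gamma_i-1$. For the $\m$-adic filtration,
$\gr k[[K]]=k[X_1,\dotsc,X_d]$ is a commutative polynomial ring.

If $\pi$ is admissible, its linear dual $\pi^\vee$ is a finitely generated
$k[[K]]$-module. The \emph{dimension} of $\pi^\vee$, or \emph{Gelfand--Kirillov
dimension} $\delta(\pi)$ of $\pi$, is the Krull dimension of $\gr\pi^\vee$. The
kernel of $k[[K]]\to k[K/K(b)]$ lies between $\m^{dp^b}$ and $\m^{p^b}$. For
$\pi\ne0$ the theory of Hilbert polynomials therefore yields
\begin{equation}\label{eq:GK}
\log_p\dim_k\pi^{K(b)}=b\,\delta(\pi)+O(1)\qquad\text{as $b\to\infty$,}
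\end{equation}
cf.~\cite{EP}. In particular, $\delta(\pi)$ does not depend on $\Lat$.

\section{The reduction to Jacquet modules}\label{sec:reduction}
Let $\pi$ be an admissible representation of $G$ with injective resolution
$I^\bullet$.

\subsection{The tidy case}
Fix $g\in G$, and let $M$ and $U$ be as in \S\ref{subsec:tidy}. For a
representation $V$ of $G$ we put
\[
J(V)\coloneqq\varinjlim_{U_0}V^{U_0}.
\]
Here $U_0$ runs through the compact open subgroups of $U$, and for
$U_0\subseteq U_1$ the transition map is the trace $\sum_{u\in U_1/U_0}u$. This
is a representation of $M\cap G$. For $G=\mathbf G(F)$, Heyer
\cite[Thm.~B]{Heyer} identifies $J(I^\bullet)$, up to a shift and a twist, with
the value on $\pi$ of the left adjoint of derived parabolic induction. This is
why we call $J(I^\bullet)$ the \emph{derived Jacquet module}.

\begin{lem}\label{lem:J-injective}
If $V$ is injective, then $J(V)$ is injective as a representation of any compact
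open subgroup $L\subseteq M\cap G$.
\end{lem}
\begin{proof}
The $U_0$ normalized by $L$ are cofinal. For these, $V$ is injective over the
compact group $LU_0$, so $V^{U_0}$ is injective over $L$. The category of
representations of $L$ is locally noetherian, hence filtered colimits of
injective objects are injective.
\end{proof}

Let $K$ be tidy for $g$, and let $\varphi\in\Hecke(K,W)$ be supported on $KgK$.
Write $a\coloneqq\varphi(g)$. Then $ax=(gxg^{-1})a$ on $W$ for
$x\in K\cap g^{-1}Kg$. Using \eqref{eq:tidy} we deduce
\begin{equation}\label{eq:intertwine}
a^nx=(g^nxg^{-n})a^n\qquad\text{for all $x\in K\cap g^{-n}Kg^n$.}
\end{equation}
Hence $W_0\coloneqq\bigcup_n\Ker(a^n)$ is stable under $K_MK_U$. For $n\gg0$ the
group $g^nK_Ug^{-n}$ acts trivially on $W$, so \eqref{eq:intertwine} also shows
that $K_U$ acts trivially on $\ol W\coloneqq W/W_0$. The map induced by $a$ on
$\ol W$ is bijective.

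For trivial $W$ and central $g\in M$, the next lemma is the argument of
\cite[II, Lem.~3.4.5]{Emerton} and \cite[\S4.2]{Heyer}.

\begin{lem}\label{lem:localization}
For injective $V$ there is a natural isomorphism
\[
(W\otimes V)^K[\varphi^{-1}]\cong\bigl(\ol W\otimes J(V)\bigr)^{K_M}
\]
under which $\varphi$ corresponds to $a\otimes g$.
\end{lem}
\begin{proof}
By \eqref{eq:tidy}, $\varphi$ acts as
$\sum_{u\in K_U/gK_Ug^{-1}}u\circ(a\otimes g)$. The same formula defines an
endomorphism $\varphi$ of the larger space $(W\otimes V)^{K_MK_U}$. A vector $v$
in this space is smooth, hence fixed by $K\cap g^{-n}Kg^n$ for some $n$. Then
$(a\otimes g)^nv$ is fixed by $K\cap g^nKg^{-n}$, and
\[
\varphi^nv=\sum_{u\in K_U/g^nK_Ug^{-n}}u(a\otimes g)^nv
\]
is fixed by $K$, again by \eqref{eq:tidy}. So the two spaces agree once
$\varphi$ is inverted.

As $V$ is injective over $K_MK_U$, the map
\[
(W\otimes V)^{K_MK_U}\longrightarrow(\ol W\otimes V)^{K_MK_U}
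=(\ol W\otimes V^{K_U})^{K_M}
\]
is surjective. On its kernel $(W_0\otimes V)^{K_MK_U}$ the operator $\varphi$ is
nilpotent. On its target $\varphi$ acts as $a\otimes\tau$, where
$\tau\coloneqq\sum_{u\in K_U/gK_Ug^{-1}}ug$. Finally, the groups
$g^{-n}K_Ug^n$ exhaust $U$, and the maps
$g^{-n}\colon V^{K_U}\to V^{g^{-n}K_Ug^n}$ identify $V^{K_U}[\tau^{-1}]$ with
$J(V)$ and $\tau$ with $g$. The lemma follows, since $a$ is bijective on $\ol W$
and taking $K_M$-invariants commutes with filtered colimits.
\end{proof}

Take $W$ trivial and $V=I^n$. We find that
\begin{equation}\label{eq:projection}
\HH^i(K,\pi)\longrightarrow\HH^i\bigl(J(I^\bullet)^{K_M}\bigr)
\end{equation}
is the localization of a finite-dimensional space at $[KgK]$. In particular, it
is surjective.

\begin{defn}
For $K$ tidy for $g$ we put
\[
e_\pi(K,g)\coloneqq\spec\bigl(g\mid J(I^\bullet)^{K_M}\bigr)
=\spec\bigl([KgK]\mid(I^\bullet)^K\bigr)\in\Z[k^\times].
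\]
\end{defn}

\begin{lem}\label{lem:filtration}
Let $Y$ be a finite-dimensional representation of $K_M$, and let $a\in\End_k(Y)$
satisfy $ax=(gxg^{-1})a$ for all $x\in K_M$. Then
$(Y\otimes J(I^\bullet))^{K_M}$ has finite-dimensional total cohomology, and
\[
\spec\bigl(a\otimes g\mid(Y\otimes J(I^\bullet))^{K_M}\bigr)
=\spec(a\mid Y)\cdot e_\pi(K,g).
\]
\end{lem}
\begin{proof}
Filter $Y$ by the powers of the augmentation ideal of the pro-$p$ group $K_M$.
This filtration is finite and $a$-stable, and $K_M$ acts trivially on its graded
pieces $Y_j$. By Lemma~\ref{lem:J-injective} the induced filtration on
$(Y\otimes J(I^\bullet))^{K_M}$ has the graded pieces
$Y_j\otimes J(I^\bullet)^{K_M}$.
\end{proof}

Combining Lemmas~\ref{lem:localization} and~\ref{lem:filtration} we obtain:

\begin{prop}\label{prop:tidy}
If $K$ is tidy for $g$ and $\varphi\in\Hecke(K,W)$ is supported on $KgK$, then
\[
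\spec\bigl(\varphi\mid(W\otimes I^\bullet)^K\bigr)
=\spec\bigl(\varphi(g)\mid W\bigr)\cdot e_\pi(K,g).
\]
\end{prop}

\begin{prop}\label{prop:level}
Let $K$ and $K'$ be tidy for $g$. There are non-zero-divisors
$c,c'\in\Z[k^\times]$, independent of $\pi$, such that
$c\cdot e_\pi(K,g)=c'\cdot e_\pi(K',g)$.
\end{prop}
\begin{proof}
The group $L\coloneqq K_M\cap K'_M$ is normalized by $g$. Let $a$ be the
permutation of $K_M/L$ induced by conjugation with $g$. The map
$v\mapsto\sum_{x\in K_M/L}xL\otimes xv$ is an isomorphism
$J(I^\bullet)^L\cong(k[K_M/L]\otimes J(I^\bullet))^{K_M}$ which carries $g$ to
$a\otimes g$. By Lemma~\ref{lem:filtration},
\[
\spec\bigl(g\mid J(I^\bullet)^L\bigr)=c\cdot e_\pi(K,g),\qquad\text{where }
c\coloneqq\spec\bigl(a\mid k[K_M/L]\bigr).
\]
The same holds for $K'$, so it remains to see that $c$ is not a zero divisor. It
lies in $\Z[\mu]$ for a finite subgroup $\mu\subseteq k^\times$. A cycle of $a$
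of length $p^jn$, with $p\nmid n$, contributes $p^j\sum_{\zeta^n=1}[\zeta]$,
which every complex character of $\mu$ sends to a non-negative integer. The
trivial coset contributes $[1]$. Hence no character of $\mu$ vanishes on $c$,
and $c$ is a unit in $\Q[\mu]$.
\end{proof}

\begin{lem}\label{lem:semisimple}
If $e_\pi(K,g)\neq0$, there is a semisimple $h\in G$ for which $K$ is tidy and
$e_\pi(K,h)\neq0$.
\end{lem}
\begin{proof}
The unipotent part $g_u$ commutes with $g$, so it lies in $M$. Choose $n$ with
$g_u^{p^n}\in K_M$, and put $h\coloneqq g_s^{p^n}\in g^{p^n}K_M$. Then $h$
defines the same groups $M,U,\ol U$ as $g$, and $K$ is tidy for $h$. On
$J(I^\bullet)^{K_M}$ the element $h$ acts as $g^{p^n}$. Now use that
$\lambda\mapsto\lambda^{p^n}$ is injective on $k^\times$.
\end{proof}

\subsection{The general case}
\begin{thm}\label{thm:reduction}
Let $\pi,\pi'$ be admissible representations of $G$. Then
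$\chi(K,W,\pi)=\chi(K,W,\pi')$ for all $K$ and $W$ if and only if for each
$g\in G$ there is a tidy $K$ with $e_\pi(K,g)=e_{\pi'}(K,g)$.
\end{thm}
\begin{proof}
Tidy subgroups exist by Lemma~\ref{lem:tidy}, so the condition is necessary.
Assume that it holds, and put $Z\coloneqq Z_\pi/Z_{\pi'}$. By
Propositions~\ref{prop:level} and~\ref{prop:tidy},
\begin{equation}\label{eq:base}
Z(1-t\varphi)=1\qquad\text{if $K$ is tidy for $g$ and $\varphi$ is supported on
$KgK$.}
\end{equation}
By Lemma~\ref{lem:BN} we have to prove $Z(1-t\varphi)=1$ for all $K$, $W$, and
$\varphi$. We will use that $\det(1-tuv)=\det(1-tvu)$ for linear maps $u,v$
going in opposite directions between finite-dimensional spaces.

\emph{Step 1: We may assume that $K$ is torsion-free.} Let $K_1$ be a Sylow
pro-$p$ subgroup of $K$. It is open and torsion-free, and its index $m$ is prime
to $p$. Let $u\colon(W\otimes V)^K\to(W\otimes V)^{K_1}$ be $\varphi$ followed
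by the inclusion, and let $v$ be $m^{-1}$ times the trace in the other
direction. These maps are natural in $V$. We have $vu=\varphi$, whereas $uv$ is
given by the function $m^{-1}\varphi$ viewed in $\Hecke(K_1,W)$.

From now on we only consider torsion-free $K$. We prove by induction on $N\ge1$
that
\begin{equation}\label{eq:induction}
Z(1-t\varphi)\equiv1\pmod{t^N}\qquad\text{for all $K$, $W$, and $\varphi$.}
\end{equation}
This is clear for $N=1$. Suppose that it holds for $N$.

\emph{Step 2: Modulo $t^{N+1}$, the map $\varphi\mapsto Z(1-t\varphi)$ turns
sums into products.} Any $f\in1+t^2\Hecke(K,W)[[t]]$ is a convergent product
$\prod_{m\ge2}(1-t^m\varphi_m)$ with $\varphi_m\in\Hecke(K,W)$. Substituting
$t^m$ for $t$ in \eqref{eq:induction} gives $Z(f)\equiv1$ modulo $t^{2N}$, and
$2N\ge N+1$. The claim follows, since $1-t(\varphi+\psi)$ and
$(1-t\varphi)(1-t\psi)$ differ by such a factor $f$.

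\emph{Step 3: Tidying.} By Step 2 it suffices to prove $Z(1-t\varphi)\equiv1$
modulo $t^{N+1}$ for $\varphi$ supported on one double coset $KgK$. We use
induction on the degree $\#(KgK/K)$ and, for fixed degree, on the least $n$ for
which $\bigcap_{i=0}^ng^iKg^{-i}$ is tidy for $g$. The case $n=0$ is
\eqref{eq:base}.

Let $n>0$ and $K_1\coloneqq K\cap gKg^{-1}$. Consider the natural maps
\[
u\coloneqq\varphi(g)\otimes g\colon(W\otimes V)^K\to(W\otimes V)^{K_1},\qquad
v\coloneqq\sum_{x\in K/K_1}x\colon(W\otimes V)^{K_1}\to(W\otimes V)^K.
\]
Then $vu=\varphi$ and $uv=\sum_{x\in K/K_1}\varphi(gx)\otimes gx$. The set $gK$
is stable under $K_1$ on both sides. So $uv$ is given by the element
$\psi\in\Hecke(K_1,W)$ which agrees with $\varphi$ on $gK$ and vanishes
elsewhere, and $Z(1-t\varphi)=Z(1-t\psi)$.

The degrees of the $K_1$-double cosets in $gK$ add up to
$[K:K_1]=\#(KgK/K)$. If there are at least two such double cosets, all of them
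have smaller degree, and we conclude by Step 2 and induction. Otherwise
$gK=K_1gK_1$ has the same degree as $KgK$, and
$\bigcap_{i=0}^{n-1}g^iK_1g^{-i}=\bigcap_{i=0}^ng^iKg^{-i}$ is tidy. Again we
conclude by induction.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}
\subsection{Two lemmas from linear algebra}
\begin{lem}\label{lem:rank}
Let $P^0\to\dotsb\to P^d$ be a complex of finite free $k[x]/(x^N)$-modules whose
cohomology is killed by $x^E$. If $N>2(d+1)E$, then $\sum_i(-1)^i\rk P^i=0$.
\end{lem}
\begin{proof}
For a finite module $Q$ and $0\le r<N$, let $\mu(Q,r)$ be the number of cyclic
summands of $Q$ of length $>r$. It equals the dimension of the kernel of $x$ on
$x^rQ$, so it can only decrease on passing to a submodule. Let
$B^i\subseteq Z^i\subseteq P^i$ be the coboundaries and cocycles. The Smith
normal form of the differential gives
\[
\mu(Z^i,r)+\mu(B^{i+1},N-1-r)=\rk P^i,
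\]
and $x^EZ^i\subseteq B^i\subseteq Z^i$ gives
$\mu(B^i,r)\le\mu(Z^i,r)\le\mu(B^i,r-E)$ for $r\ge E$.

Let $S_i\coloneqq\{iE,\dotsc,N-1-iE\}$. This set is stable under
$r\mapsto N-1-r$ and is non-empty for $i\le d+1$. Suppose that $\mu(B^i,-)$ has
the constant value $b_i$ on $S_i$; this holds for $i=0$ with $b_0=0$. Then
$\mu(Z^i,-)=b_i$ on $S_{i+1}$, and so $\mu(B^{i+1},-)$ has the constant value
$b_{i+1}\coloneqq\rk P^i-b_i$ on $S_{i+1}$. Since $B^{d+1}=0$, we get
$b_{d+1}=0$, which is the assertion.
\end{proof}

\begin{lem}\label{lem:interpolation}
Let $V$ be a finite-dimensional representation of $A\cong\Z_p^n$. Let
$\xi_0\colon A\to\Z_p$ be a linear form and $e\in A$ an element with
$\xi_0(e)=1$. Put $y\coloneqq[e]-1\in k[A]$. Given integers $c,r,s\ge0$, there
is a set $\Xi$ of $p^{r(n-1)}$ linear forms $\xi\equiv\xi_0\pmod{p^c}$ with
$\xi(e)=1$ such that
\[
\dim_ky^sV\ge\sum_{\xi\in\Xi}\dim_ky^{s+w}V^{\Ker\xi},\qquad\text{where }
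w\coloneqq nrp^{c+r}.
\]
\end{lem}
\begin{proof}
Put $e_1\coloneqq e$, let $e_2,\dotsc,e_n$ be a basis of $\Ker\xi_0$, and write
$\gamma_i\coloneqq[e_i]\in k[A]$. For $l=(l_2,\dotsc,l_n)$ with $0\le l_i<p^r$
define $\xi_l$ by $\xi_l(e_1)=1$ and $\xi_l(e_i)=p^cl_i$. On
$V_l\coloneqq V^{\Ker\xi_l}$ the element $\gamma_i$ acts as
$\gamma_1^{p^cl_i}$. Consider
\[
u_l\coloneqq\prod_{i=2}^n\ \prod_{0\le m<l_i}
\bigl(\gamma_i-\gamma_1^{p^cm}\bigr).
\]
It kills $V_{l'}$ as soon as $l'_i<l_i$ for some $i$. On $V_l$ it acts as a unit
of $k[[y]]$ times $y^{w_l}$, where
\[
w_l=\sum_{i=2}^n\sum_{m=1}^{l_i}p^{c+v_p(m)}\le(n-1)rp^{c+r}\le w.
\]
Here we used that $(1+y)^m-1$ has order $p^{v_p(m)}$ in $k[[y]]$, and that at
most $p^{r-j}$ integers $1\le m<p^r$ have $v_p(m)=j$.

Enumerate the $l$ so that $\sum_il_i$ is non-decreasing. Then $u_l$ kills
$V_{l'}$ for all $l'$ preceding $l$. Adding $y^sV_l$ to the sum of the preceding
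$y^sV_{l'}$ therefore raises the dimension by at least
$\dim_ku_ly^sV_l\ge\dim_ky^{s+w}V_l$.
\end{proof}

\subsection{A criterion for vanishing}\label{subsec:criterion}
Let $g\in G$ be semisimple. Choose a maximal $F$-torus of $\mathbf G$ containing
$g$, and let $T$ be its group of $F$-points. Then $T\subseteq M$. Put
$\tor\coloneqq\Lie(T)$ and $\tor^\perp\coloneqq[\tor,\g]$, so that
$\g=\tor\oplus\tor^\perp$ and
\begin{equation}\label{eq:decomposition}
\g=\Lie(\ol U)\oplus\tor\oplus\bigl(\Lie(M)\cap\tor^\perp\bigr)\oplus\Lie(U).
\end{equation}
We regard $\tor^*$ as the space of linear forms on $\g$ which vanish on
$\tor^\perp$.

\begin{defn}
A good lattice $\Lat$ is \emph{adapted} if it is the sum of its intersections
with the four summands in \eqref{eq:decomposition}, if $\Ad(g)$ preserves
$\Lat\cap\Lie(P)$, and if $\Ad(g^{-1})$ preserves $\Lat\cap\Lie(\ol P)$. A form
$\xi\in\g^*$ is \emph{primitive} for a lattice $\Lat$ if $\xi(\Lat)=\Z_p$.
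\end{defn}

Adapted lattices exist: choose a suitably stable lattice in each summand and
multiply the sum by a large power of $p$. If $\Lat$ is adapted, then
$\exp(\Lat)$ is tidy for $g$, as one sees from a basis of $\Lat$ compatible with
\eqref{eq:decomposition}.

Let $\Lat$ be good, $K=\exp(\Lat)$, and $\xi$ primitive. We put
\[
K_\xi(b)\coloneqq\exp\{X\in p^b\Lat\mid\xi(X)\in p^{2b}\Z_p\}.
\]
By \eqref{eq:BCH} this is a normal subgroup of $K(b)$ with cyclic quotient of
order $p^b$. It depends only on $\xi$ modulo $p^b$. The lattice defining it is
good, and it is adapted if $\Lat$ is adapted and $\xi\in\tor^*$.

\begin{lem}\label{lem:nilpotent}
Let $\Lat$ be good, $K=\exp(\Lat)$, and $\xi$ primitive. Let $e_1\in\Lat$
satisfy $\xi(e_1)=1$. Let $\pi$ be admissible, and assume that $\pi^K=\pi^{K'}$
for $K'\coloneqq\exp\{X\in\Lat\mid\xi(X)\in p\Z_p\}$. Then there is an integer
$E$ such that
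\[
\bigl(\exp(p^be_1)-1\bigr)^E\cdot\HH^i\bigl(K_\xi(b),\pi\bigr)=0\qquad
\text{for all $b\ge1$ and all $i$.}
\]
\end{lem}
\begin{proof}
Let $e_2,\dotsc,e_d$ be a basis of $\Lat\cap\Ker\xi$. We use the notation of
\S\ref{subsec:uniform}. Let $\mathfrak a$ be the kernel of $k[[K]]\to k[K/K']$.
The hypothesis says $\m\pi^\vee=\mathfrak a\pi^\vee$, and we have
$\mathfrak a\subseteq\sum_{i\ge2}kX_i+\m^2$. Hence
$X_1\gr^0\pi^\vee\subseteq\sum_{i\ge2}X_i\gr^0\pi^\vee$. As $\gr\pi^\vee$ is
generated in degree $0$, it follows that $\gr\pi^\vee$ is finitely generated
over $S'\coloneqq k[X_2,\dotsc,X_d]$. Choose a finite graded free resolution
over $S'$, with generators in degrees between $0$ and $c_0$, say. Put
$C\coloneqq c_0+d$ and $q\coloneqq p^b$. The Koszul homology of
$X_2^q,\dotsc,X_d^q$ on $\gr\pi^\vee$ is
$\Tor^{S'}_*(S'/(X_2^q,\dotsc,X_d^q),\gr\pi^\vee)$, so it lives in internal
degrees $[0,Cq]$. Consequently, the Koszul homology of
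$X_1^{q^2},X_2^q,\dotsc,X_d^q$ on $\gr\pi^\vee$ lives in internal degrees
\begin{equation}\label{eq:windows}
[0,Cq]\cup[q^2,q^2+Cq].
\end{equation}

Give $\Lambda\coloneqq k[[K(b)]]$ the filtration induced from $k[[K]]$. Then
$\gr\Lambda=k[X_1^q,\dotsc,X_d^q]$, and $\gr\pi^\vee$ is finitely generated over
this ring. Since $\Lambda$ and $\pi^\vee$ are complete, a graded free resolution
of $\gr\pi^\vee$ lifts to a resolution $R_\bullet\to\pi^\vee$ by finitely
generated filtered free $\Lambda$-modules. Let $A\coloneqq K(b)/K_\xi(b)$. For
the quotient filtration we have
$\gr k[A]=\gr\Lambda/(X_1^{q^2},X_2^q,\dotsc,X_d^q)$: the right hand side
surjects onto the left hand side, and both have dimension $q$.

The filtered complex $Q\coloneqq k[A]\otimes_\Lambda R_\bullet$ has
finite-dimensional terms, and its homology $\HH_i(Q)$ is $A$-equivariantly dual
to $\HH^i(K_\xi(b),\pi)$. The homology of $\gr Q$ is the Koszul homology
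considered above. So its subquotient $\gr\HH_i(Q)$ also lives in the degrees
\eqref{eq:windows}. The element $x\coloneqq\gamma_1^q-1=X_1^q$ of $k[A]$ raises
the filtration by $q$. Therefore $x^{C+1}$ maps $\HH_i(Q)$ into filtration
degree $>Cq$, hence into filtration degree $\ge q^2$, and $x^{2C+2}$ maps it to
zero. We may take $E=2C+2$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\pi$ be admissible, and assume $e_\pi(K_0,g)\neq0$ for some tidy $K_0$.
Let $\Lat$ be any adapted lattice and $\xi\in\tor^*$ any primitive form for
$\Lat$. Then some vector of $\pi$ is fixed by
$\exp\{X\in\Lat\mid\xi(X)\in p\Z_p\}$ but not by $\exp(\Lat)$.
\end{prop}
\begin{proof}
Suppose not. Put $K\coloneqq\exp(\Lat)$, choose $e_1\in\Lat\cap\tor$ with
$\xi(e_1)=1$, and let $E$ be as in Lemma~\ref{lem:nilpotent}. Fix $b\ge1$ with
$p^b>2(d+1)E$. Both $K(b)$ and $K_\xi(b)$ are tidy for $g$. The group
$A\coloneqq K(b)_M/K_\xi(b)_M$ is cyclic of order $p^b$ and generated by
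$\gamma\coloneqq\exp(p^be_1)$. Thus $k[A]=k[x]/(x^{p^b})$ with $x=\gamma-1$.

By Lemma~\ref{lem:J-injective}, $C\coloneqq J(I^\bullet)^{K_\xi(b)_M}$ is a
complex of injective $k[A]$-modules. The element $g$ acts on it $k[A]$-linearly,
because $g$ and $\gamma$ both lie in $T$. The surjection \eqref{eq:projection}
for $K_\xi(b)$ commutes with $\gamma$, so $x^E$ kills the cohomology of $C$.

Let $\lambda\in k^\times$. View $C$ as a complex of modules over a polynomial
ring $k[z]$, with $z$ acting as $g$, and let $C_\lambda$ be its localization at
the maximal ideal $(z-\lambda)$. This is again a bounded below complex of
injective $k[A]$-modules with cohomology killed by $x^E$. The group
$\HH^i(C_\lambda^A)$ is the generalized $\lambda$-eigenspace of $g$ on
$\HH^i(J(I^\bullet)^{K(b)_M})$. Its dimension $n_i$ is finite, and zero unless
$0\le i\le d$.

Now $C_\lambda$ is homotopy equivalent to a minimal complex $P^\bullet$ of
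injective $k[A]$-modules, that is, one whose differential vanishes on the
$A$-invariants. Then $P^i$ is free of rank $n_i$, and Lemma~\ref{lem:rank} gives
$\sum_i(-1)^in_i=0$. As $\lambda$ was arbitrary, $e_\pi(K(b),g)=0$. By
Proposition~\ref{prop:level} this contradicts $e_\pi(K_0,g)\neq0$.
\end{proof}

\subsection{The growth of invariants}
\begin{prop}\label{prop:growth}
Let $\pi$ be admissible, and assume $e_\pi(K_0,g)\ne0$ for some $g\in G$ and
some tidy $K_0$. Then $\delta(\pi)\ge\beta$.
\end{prop}
\begin{proof}
We may assume $\mathbf G\neq1$ and, by Lemma~\ref{lem:semisimple}, that $g$ is
semisimple. We use the notation of \S\ref{subsec:criterion}. Fix an adapted
lattice $\Lat=\Lat_\tor\oplus\Lat_\perp$, where $\Lat_\tor=\Lat\cap\tor$ and
$\Lat_\perp=\Lat\cap\tor^\perp$, and put $K\coloneqq\exp(\Lat)$ and
$T_0\coloneqq\exp(\Lat_\tor)\cong\Z_p^\ell$. Unless stated otherwise,
primitivity refers to $\Lat$.

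Choose a primitive $\xi_0\in\tor^*$ which does not vanish on any coroot over
$\ol\Q_p$. Then the form $\xi_0([-,-])$ is non-degenerate on $\tor^\perp$, so
the coadjoint action map $K\times\tor^*\to\g^*$ is a submersion at $(1,\xi_0)$.
Hence there is $c\ge1$ such that
\begin{equation}\label{eq:open}
\text{every $\xi\colon\Lat\to\Z_p$ with $\xi\equiv\xi_0\bmod p^c$ is
$K$-conjugate to a primitive $\eta\in\tor^*$.}
\end{equation}
Put $r\coloneqq b-2\lceil\log_pb\rceil$, where $b$ is so large that
\begin{equation}\label{eq:r}
b\ge3,\qquad r\ge0,\qquad drp^{c+r}\le p^{b-3}.
\end{equation}
For primitive $\xi$ we write
$V_\xi\coloneqq\pi^{K_\xi(b)}\subseteq\pi^{K(2b)}$. We let $\mathfrak n$ be the
augmentation ideal of $k[K(b)]$.

\emph{Step 1: Vectors on which $T_0$ acts with large order.} Let
$\eta\in\tor^*$ be primitive and $e\in\Lat_\tor$ with $\eta(e)=1$. Put
$y\coloneqq\exp(e)-1$. For $0\le j\le2b$ consider the lattice
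\[
\Lat(\eta,j)\coloneqq\{X\in\Lat_\tor\mid\eta(X)\in p^j\Z_p\}\oplus
p^b\Lat_\perp.
\]
It contains $p^{2b}\Lat$. It is good, and then clearly adapted, because
\[
[\Lat_\tor,p^b\Lat_\perp]\subseteq p^{b+2}\Lat_\perp\qquad\text{and}\qquad
[p^b\Lat_\perp,p^b\Lat_\perp]\subseteq p^{2b+2}\Lat.
\]
Let $Y_\eta\subseteq\pi$ be the space of vectors fixed by $\exp\Lat(\eta,2b)$.
It is stable under $T_0$. We apply Proposition~\ref{prop:criterion} to the
lattice $\Lat(\eta,2b-1)$ and the form $p^{1-2b}\eta$, which is primitive for
that lattice. It shows that $\exp(p^{2b-1}e)$ acts non-trivially on $Y_\eta$,
that is, $y^{p^{2b-1}}Y_\eta\neq0$. Since $y$ is nilpotent on $Y_\eta$, we
deduce
\begin{equation}\label{eq:step1}
\dim_ky^{p^{2b-2}}Y_\eta\ge p^{2b-1}-p^{2b-2}\ge p^{2b-2}.
\end{equation}

\emph{Step 2: Interpolation in the torus.} Keep $\eta$, $e$, and $y$. The space
$V_\eta$ is stable under $T_0$. If $\eta'\in\tor^*$ is congruent to $\eta$
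modulo $p^b$, then $K_\eta(b)=K_{\eta'}(b)$ is contained in
$\exp\Lat(\eta',2b)$. So $Y_{\eta'}$ lies in $V_\eta$, and it is fixed by the
kernel of $\eta'$ on $T_0$. Apply Lemma~\ref{lem:interpolation} to $T_0$ acting
on $V_\eta$, with $\eta$ and $b$ in place of $\xi_0$ and $c$, and with
$s=p^{2b-3}$. By \eqref{eq:r} we have $w=\ell rp^{b+r}\le p^{2b-3}$, so
$s+w\le p^{2b-2}$. Together with \eqref{eq:step1} for the forms $\eta'$ we get
\[
\dim_ky^{p^{2b-3}}V_\eta\ge p^{r(\ell-1)+2b-2}.
\]
The group $K(b)$ acts on $V_\eta$ through a cyclic quotient generated by
$\exp(p^be)=1+y^{p^b}$. Thus
$y^{p^{2b-3}}V_\eta=\mathfrak n^{p^{b-3}}V_\eta$. As $K$ normalizes $K(b)$ and
permutes the $V_\xi$ through the coadjoint action, \eqref{eq:open} now gives
\begin{equation}\label{eq:step2}
\dim_k\mathfrak n^{p^{b-3}}V_\xi\ge p^{r(\ell-1)+2b-2}\qquad
\text{for all $\xi\equiv\xi_0\bmod p^c$.}
\end{equation}

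\emph{Step 3: Interpolation in the Lie algebra.} By \eqref{eq:BCH}, the additive
group $\Lat$ acts on $V\coloneqq\pi^{K(2b)}$ through $X\mapsto\exp(p^bX)$, and
$V^{\Ker\xi}=V_\xi$ for primitive $\xi$. Apply Lemma~\ref{lem:interpolation} to
this action, with $\xi_0$, $c$, and $r$ as above and $s=0$. This time
$w=drp^{c+r}\le p^{b-3}$. For $\xi\in\Xi$ the space $y^wV^{\Ker\xi}$ of that
lemma is $\mathfrak n^wV_\xi$. Hence \eqref{eq:step2} yields
\[
\dim_k\pi^{K(2b)}\ge p^{r(d-1)}\cdot p^{r(\ell-1)+2b-2}.
\]
The exponent is $b(d+\ell)-O(\log b)$. Letting $b\to\infty$ and comparing with
\eqref{eq:GK}, we obtain $2\delta(\pi)\ge d+\ell$.
\end{proof}

\begin{thm}\label{thm:vanishing}
If $\pi$ is admissible and $\delta(\pi)<\beta$, then $\chi(K,W,\pi)=0$ for all
compact open $K\subseteq G$ without elements of order $p$ and all
finite-dimensional representations $W$ of $K$.
\end{thm}
\begin{proof}
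By Proposition~\ref{prop:growth}, all $e_\pi(K,g)$ vanish. Apply
Theorem~\ref{thm:reduction} with $\pi'=0$.
\end{proof}

\begin{cor}\label{cor:compact}
Let $K\subseteq\mathbf G(F)$ be compact and open without elements of order $p$.
A finitely generated $k[[K]]$-module of dimension $<\beta$ has class zero in the
Grothendieck group of finitely generated $k[[K]]$-modules.
\end{cor}
\begin{proof}
The module is $\pi^\vee$ for an admissible representation $\pi$ of $K$. Its
minimal projective resolution is finite, and the projective cover of a simple
module $W$ occurs $\dim_k\HH^i(K,W\otimes\pi)$ times in its $i$-th term. The
alternating sum of these numbers vanishes by Theorem~\ref{thm:vanishing} for
$G=K$.
\end{proof}

\section{The example of families of principal series}\label{sec:example}
\subsection{Optimality of the bound}
Let $\mathbf G$ be split, with a split reductive model over the ring of integers
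$\mathcal O$ of $F$. Let $\F_q$ be the residue field, $G=\mathbf G(F)$, and
$B=TU$ a Borel subgroup defined over $\mathcal O$, with $T$ split. A uniformizer
and the Teichm\"uller lift give a decomposition
$T=T(\F_q)\times T_1\times X_*(T)$, where $T_1$ is pro-$p$. We assume that there
is $s\in T(\F_q)$ on which no root takes the value $1$ and whose stabilizer in
the Weyl group is trivial. This holds if $q$ is large in terms of the root
datum; for $\GL_n$ it holds if $q>n$.

For a character $\psi\colon T(\F_q)\to k^\times$ we put
\[
\sigma_\psi\coloneqq\psi\boxtimes C^\infty(T_1,k)\boxtimes\mathbf 1,\qquad
\pi_\psi\coloneqq\Ind_B^G\sigma_\psi.
\]

\begin{prop}\label{prop:optimal}
Each $\pi_\psi$ is admissible with $\delta(\pi_\psi)=\beta$. Let $K$ be the
kernel of $\mathbf G(\mathcal O)\to\mathbf G(\mathcal O/p^n)$, for $n$ large.
Then there is a $\psi$ such that $\sum_i(-1)^i[\HH^i(K,\pi_\psi)]$ is non-zero,
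already as a virtual representation of the finite group generated by $s$.
\end{prop}
\begin{proof}
The Iwasawa decomposition, the Mackey formula, and Shapiro's lemma give
\[
\HH^i(K,\pi_\psi)\cong\bigoplus_{x\in B\backslash G/K}\HH^i(K_B,\sigma_\psi).
\]
Here $B\backslash G/K$ is the set of $\mathcal O/p^n$-points of the flag scheme.
For $i=0$ the dimension is $p^{n(\dim U+\ell)}=p^{n\beta}$ up to bounded
factors, which proves the first assertion by \eqref{eq:GK}.

We compute the Brauer character at $s$, writing $\zeta\mapsto\tilde\zeta$ for a
lift of the roots of unity in $k$ to characteristic zero. Only the summands
indexed by fixed points of $s$ contribute. Since $s$ has order prime to $p$ and
no root is trivial on it, its fixed locus on the flag scheme is \'etale over
$\mathcal O$ and consists of the elements $w$ of the Weyl group. On the summand
for $w$, the element $s$ acts as $s_w\coloneqq wsw^{-1}$.

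The representation $\sigma_\psi$ is injective over the pro-$p$ group $K_T$, and
$s_w$ acts on it by the scalar $\psi(s_w)$. By the Hochschild--Serre spectral
sequence,
$\HH^i(K_B,\sigma_\psi)=(\HH^i(K_U,k)\otimes\sigma_\psi)^{K_T}$. Filtering
$\HH^i(K_U,k)$ as in Lemma~\ref{lem:filtration}, we see that $s_w$ has the same
eigenvalues on this space as on $\HH^i(K_U,k)\otimes\sigma_\psi^{K_T}$. As $K_U$
is uniform, $\HH^*(K_U,k)$ is the exterior algebra on $\HH^1(K_U,k)$ by
\cite{Lazard}. The Brauer character of $\sum_i(-1)^i[\HH^i(K,\pi_\psi)]$ at $s$
is therefore
\[
[T_1:K_T]\cdot\sum_wc_w\,\widetilde{\psi(s_w)},\qquad
c_w\coloneqq\prod_\zeta(1-\tilde\zeta),
\]
where $\zeta$ runs through the eigenvalues of $s_w$ on $\HH^1(K_U,k)$. These are
Galois conjugates of values of roots on $s$, so $c_w\neq0$. The $s_w$ are
pairwise distinct. By Fourier inversion on $T(\F_q)$, the sum is non-zero for
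some $\psi$.
\end{proof}

Thus Theorem~\ref{thm:A} fails in dimension $\beta$. If $\mathbf G(\mathcal O)$
has no elements of order $p$, the virtual representation in the proposition is
an additive invariant of the $k[[\mathbf G(\mathcal O)]]$-module
$\pi_\psi^\vee$, so Theorem~\ref{thm:B} fails in dimension $\beta$ as well.

\end{document}
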